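\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CAv}{\vec{\mathcal{A}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}
\newcommand{\bp}{\noindent{\sc Proof: }}
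\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\diamond$\medskip}

\title{Formulae for perturbative invariants of all degrees\\ from Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Theta$-invariant is the first term of perturbative Chern--Simons theory for rational homology spheres. Lescop showed how to read it on a Heegaard diagram. We prove that formulae of the same kind exist in every higher degree. They involve the orders of the crossings along the curves, their signs, the inverse of the intersection matrix and rotation numbers, and they do not depend on the genus. They compute the image of the logarithm of the Le--Murakami--Ohtsuki invariant in the space of arrow diagrams. In each degree, this image determines the perturbative quantum invariants associated with all simple Lie algebras. Up to degree $11$, it determines the LMO invariant itself. All the formulae come from one state sum, a Kuperberg contraction for a deformed exterior algebra, which we identify with the LMO invariant.
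\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a \emph{$\QQ$--sphere}: a closed connected oriented $3$--manifold whose first homology group is finite.

\subsection{General introduction}

The expansion of Chern--Simons theory around the trivial connection has led to two series of graphs associated with $M$. One is the Le--Murakami--Ohtsuki invariant $Z(M)$ \cite{lmo}, which is defined by surgery. The other is defined by configuration space integrals \cite{kt,lesbook}. Both are universal among the rational finite type invariants of integer homology spheres \cite{le,kt}. The perturbative quantum invariant $\tau^G(M)$ associated with a simple Lie group $G$, which is the Ohtsuki series for $SO(3)$, is recovered from $Z(M)$ by a weight system \cite{klo}. We write $\log Z=\sum_{n\geq1}z_n$.

In degree one, these series contain the Casson--Walker invariant. Lescop \cite{les} expressed the degree one configuration space integral $\Theta$ as a sum over the crossings of an arbitrary Heegaard diagram. Her formula involves the signs of the crossings, their orders along the curves, the inverse $\CJ$ of the intersection matrix, and rotation numbers of arcs. She suggested that higher invariants could be computed in this way. Ohtsuki's problem list \cite[Chapters 10, 11]{ohpb} also asks for combinatorial presentations of finite type invariants, and for a construction of the LMO invariant with arrow diagrams.

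In higher degrees, Watanabe \cite{wat} and Shimizu \cite{shi} count graphs of flow lines of several generic Morse functions, but these counts are not read on a diagram. Pitsch and Riba \cite{pr} studied the degree two invariant as a function of gluing maps in the Torelli group. To our knowledge, no formula like Lescop's was known beyond degree one.

Theorem~\ref{thmmain} provides one in every degree $n\geq 2$. Let $\av$ be the natural map from Jacobi diagrams to arrow diagrams. We prove that $\av(z_n(M))$ is a sum over tuples of crossings of any Heegaard diagram of $M$, with the four ingredients above and with universal coefficients. Consequently, every coefficient of degree at least two of $\log\tau^G$ has such a formula, for every $G$, and so does $z_n$ itself for $2\leq n\leq 11$.

The formulae are the terms of a single state sum $K(\CD)$, which Theorem~\ref{thmK} identifies with the LMO invariant. We obtain $K(\CD)$ by applying Kuperberg's contraction \cite{kup} to the Etingof--Kazhdan quantization \cite{ek} of the generic Lie bialgebra structure on a purely odd space. This Hopf algebra has finite rank, so that its integrals exist. It is a nilpotent deformation of an exterior algebra, so that $K(\CD)$ is a perturbed Gaussian integral with covariance $\CJ$. Its distinguished group-like elements have rational powers, which allows us to replace Kuperberg's framings by linear equations on the faces of the diagram.

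Several ideas are borrowed. The use of odd spaces realizes the negative-dimensional integration of \cite{lmo,aa3}. Undeformed exterior algebras were related to homology and torsion by Kerler \cite{ker} and L\'opez-Neumann \cite{ln}. Expansions of Hopf algebraic knot invariants around a Gaussian are due to Bar-Natan and van der Veen \cite{bv}. For Hopf algebras over a field whose double is ribbon, Chang and Cui \cite{cc} proved that Kuperberg's invariant, with suitable framings, is the Hennings invariant of the double. Section~\ref{secsurg} proves the version of their theorem that we need. See \cite{cwz} for recent work on Kuperberg's invariant.

Two limitations should be stated. We do not know whether $\av$ is injective in all degrees. Hence we do not claim a formula for those finite type invariants of degree greater than $11$, if there are any, that $\av$ does not see. In addition, Theorem~\ref{thmK} leaves the degree one term undetermined. This is the term that carries the framing anomaly, and the one treated in \cite{les}.

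\subsection{Conventions and notations}

Our algebra takes place in supermodules over a finite-dimensional local supercommutative $\QQ$--algebra $R$, with maximal ideal $\fm$. Maps are even, and Koszul signs are omitted. An element or an automorphism that is congruent to $1$ modulo $\fm$ is \emph{unipotent}. It has a unique unipotent $t$--th power for each $t\in\QQ$.

For an element $x$ of a Hopf algebra and a linear form $\varphi$, set
$$\Delta x=x_{(1)}\otimes x_{(2)},\qquad \varphi\lh x=x_{(1)}\varphi(x_{(2)}),\qquad x\rh\varphi=\varphi(x_{(1)})x_{(2)}.$$
The facts that we quote about finite-dimensional Hopf algebras are identities between composites of structure maps. Their usual proofs apply to Hopf algebras that are free of finite rank over $R$ and have even integrals. See \cite{kup,bklt}.

\section{The LMO invariant and a Hopf algebra}

\subsection{On Jacobi diagrams and arrow diagrams}

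Let $\CA_n$ be the rational vector space spanned by the vertex-oriented trivalent graphs with $2n$ vertices, modulo the AS and IHX relations. The theta graph $\theta$ spans $\CA_1$. A Lie algebra $\fg$ with an invariant metric defines a weight system $W_{\fg}$ on $\CA_n$.

An \emph{arrow diagram} is such a graph with directed edges, in which each vertex has an incoming edge and an outgoing edge. Vertices with two inputs stand for brackets, and the other ones stand for cobrackets. Let $\CAv_n$ be the span of the arrow diagrams with $2n$ vertices, modulo antisymmetry and the Jacobi, co-Jacobi and cocycle relations. A finite-dimensional Lie bialgebra $\fb$ defines a weight system $W_{\fb}$ on $\CAv_n$.

The double $\fd=\fb\oplus\fb^*$ is a Lie algebra with an invariant metric. The inverse of this metric is $t=r+r_{21}$, where $r\in\fb\otimes\fb^*$ is the canonical element. Expanding $t$ on each edge defines the map
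$$\av\colon\CA_n\to\CAv_n ,\qquad W_{\fd}=W_{\fb}\circ\av ,$$
which sends a graph to the sum of its directed versions without sources and sinks. It is the closed analogue of Polyak's map \cite{pol}.

If $\fb$ is a Borel subalgebra of a simple Lie algebra $\fg$, with its standard cobracket, then $\fd$ is the orthogonal sum of $\fg$ and an abelian Lie algebra. Therefore $W_{\fg}$ factors through $\av$. In particular, $\av(\theta)\neq0$.

\subsection{On the LMO invariant}

For a framed link $L$ in $S^3$, let $Z(L)$ be its Kontsevich integral. Let $\check Z(L)$ be obtained by inserting the Kontsevich integral $\nu$ of the unknot on each component. Assume that the linking matrix $l$ of $L$ is invertible, with $\sigma_{\pm}$ eigenvalues of sign $\pm$. Let $Z_0(L)$ be the formal Gaussian integral of $\check Z(L)$, in which legs are contracted with $-l^{-1}$. If $M$ is obtained by surgery on $L$, then
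\begin{equation}\label{eqaarhus}
Z(M)=Z_0(L)\,U_+^{-\sigma_+}U_-^{-\sigma_-},
\end{equation}
where $U_\pm$ is the value of $Z_0$ on the $(\pm1)$--framed unknot \cite{aa2,aa3}. In this normalization, the degree $n$ part of the invariant of \cite{lmo} is divided by $|H_1(M)|^n$. Bar-Natan and Lawrence \cite{bl} computed $U_{\pm}$, and found that
\begin{equation}\label{eqbl}
U_+/U_-=\exp(-\theta/8).
\end{equation}

\subsection{On the generic odd Lie bialgebra}

Fix an even integer $m\geq4$ and a purely odd rational vector space $V$ of dimension $m$. The structure constants of a bracket and of a cobracket on $V$ are odd. Let $R$ be the exterior algebra on these constants, modulo the Jacobi, co-Jacobi and cocycle identities. It is graded by the number of structure constants, and $\fm=R_{>0}$.

Then $\fb=R\otimes V$ is a Lie bialgebra over $R$, which is abelian modulo $\fm$. Let $\fd$ be its double. Set $W=W_{\fd}\colon\CA_n\to R_{2n}$.

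\begin{lemma}\label{leminj}
If $m\geq3n$, then $W_{\fb}\colon\CAv_n\to R_{2n}$ is injective.
\end{lemma}
\bp A monomial of degree $2n$ in the structure constants has $3n$ upper and $3n$ lower indices. By the fundamental theorems of invariant theory, the $GL(V)$--invariant polynomials of degree $2n$ form the space of arrow diagrams modulo antisymmetry, since $m\geq3n$. The degree $2n$ part of the ideal of relations is the image of an equivariant map, defined on the tensor product of the space of identities and the space of polynomials of degree $2n-2$. Taking invariants is exact. Thus the invariants of the ideal are spanned by complete contractions of an identity with structure constants. These are the defining relations of $\CAv_n$. \eop

Fix a rational Drinfeld associator $\Phi$. The enveloping algebra $U(\fd)$, with the associator $\Phi(t_{12},t_{23})$ and the $R$--matrix $e^{t/2}$, is a ribbon quasi-Hopf algebra.

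\begin{theorem}[Etingof--Kazhdan]\label{thmek}
An explicit twist turns this quasi-Hopf algebra into a ribbon Hopf algebra $\CU$, which has two Hopf subalgebras $H$ and $H'$ with the following properties.
\begin{itemize}
\item They are free of rank $2^m$, and they reduce to the exterior algebras on $V$ and $V^*$ modulo $\fm$.
\item The product $H\otimes H'\to\CU$ is bijective.
\item The $R$--matrix $E$ of $\CU$ lies in $H\otimes H'$, and it reduces to $e^r$ modulo $\fm$.
\end{itemize}
\end{theorem}

This is the content of \cite[Part I, Sections 2--4]{ek}. The construction uses only the operations of a symmetric monoidal category, so it applies to $\fb$. See \cite[Part II]{ek} and \cite{geer}. Its formal parameter $\hbar$ may be set to $1$ for the following reason. Give degree one to $V$, to $V^*$ and to the structure constants. Then $U(\fd)$ is a graded algebra of finite dimension over $\QQ$, and the coefficient of $\hbar^k$ in the associator, the twist or the $R$--matrix has degree $2k$. So all the series are finite.

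The element $E$ identifies $H'$ with the algebra $H^*$, equipped with the opposite coproduct. From now on, $E\in H\otimes H^*$ is the canonical element and $\CU$ is the Drinfeld double of $H$.

\subsection{On integrals}\label{subint}

Let $\lambda\in H^*$ be a right integral and let $\Lambda\in H$ be a left integral, each generating its module of integrals. They are even because $m$ is even. The \emph{distinguished group-like elements} $a\in H$ and $\delta\in H^*$ are defined by
$$\lambda(x_{(1)})x_{(2)}=\lambda(x)1,\qquad x_{(1)}\lambda(x_{(2)})=\lambda(x)a,\qquad \Lambda x=\delta(x)\Lambda .$$
They are unipotent. Radford's formulae \cite{rad} are
\begin{equation}\label{eqrad}
\lambda(xy)=\lambda\bigl(S^2(y\rh\delta)\,x\bigr),\qquad S^4(x)=a(\delta\lh x\rh\delta^{-1})a^{-1}.
\end{equation}
Set $q=\delta(a)\in R$, so that $\delta^s(a^t)=q^{st}$. We write $x\doteq y$ if $x=q^ty$ for some $t\in\QQ$.

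The maps
$$\tau^t(x)=a^{t/2}\bigl(\delta^{t/2}\lh x\rh\delta^{-t/2}\bigr)a^{-t/2}$$
form a one-parameter group of Hopf automorphisms. We have $\tau^1=S^2$, because both sides are unipotent square roots of $S^4$. Define
$$\tS=\tau^{-1/2}S\qquad\mbox{and}\qquad\mu(x)=\lambda(a^{1/2}x).$$
Then $\tS$ is an involution, it reverses the product and the coproduct, and $\tS(a^t)=a^{-t}$.

\begin{lemma}\label{lemmu}
We have $\mu\circ\tS=\mu$, $\mu\circ\tau^t\doteq\mu$, and
\begin{gather}
x_{(1)}\mu(x_{(2)})=\mu(x)a^{1/2},\qquad \mu(x_{(1)})x_{(2)}=\mu(x)a^{-1/2},\label{eqint}\\
\mu(xy)=\mu\bigl((\delta^{1/2}\lh y\rh\delta^{1/2})\,x\bigr),\label{eqtrace}\\
x_{(1)}\,a^{1/4}\,\tS\bigl(x_{(2)}\rh\delta^{-1/4}\bigr)=\delta^{-1/4}(x)\,a^{1/4}.\label{eqbigon}
\end{gather}
\end{lemma}
\bp Equation \eqref{eqint} restates the definitions. Equation \eqref{eqtrace} follows from \eqref{eqrad} and from $S^2=\tau^1$.

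The form $\mu\circ\tS$ satisfies \eqref{eqint}, so it is a multiple of $\mu$. The factor has square $1$ and it reduces to $(-1)^m=1$, so it equals $1$. The two operations that make up $\tau^t$ multiply $\mu$ by powers of $q$, according to \eqref{eqint} and \eqref{eqtrace}.

Finally, $S=\tau^{1/2}\tS$ gives $a^{1/4}\tS(y\rh\delta^{-1/4})=S(\delta^{-1/4}\lh y)\,a^{1/4}$. So \eqref{eqbigon} is the antipode axiom for $\delta^{-1/4}\lh x$. \eop

The same construction applies to $H^*$, for which the pair $(a,\delta)$ becomes $(\delta^{-1},a^{-1})$ and $\tS$ is transposed. It yields a form $\mu^*$ on $H^*$. We normalize the two forms by $(\mu\otimes\mu^*)(E)=1$.

Let $\kappa\in\CU$ be the pivotal element. It is group-like and unipotent, and conjugation by $\kappa$ is $S^2$. Define $\mu_{\CU}(x\xi)=\mu(x)\mu^*(\xi)$ for $x\in H$ and $\xi\in H^*$.

\begin{lemma}\label{lemkappa}
The elements $a$ and $\delta$ commute in $\CU$, and $\kappa=a^{1/2}\delta^{1/2}$. The form $\mu_{\CU}$ is a trace, and $z\mapsto\mu_{\CU}(\kappa^{-1}z)$ is a right integral of $\CU$.
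\end{lemma}
\bp The $R$--matrix $E$ commutes with $a\otimes a$. So conjugation by $a$ on $H^*$ is the inverse transpose of conjugation by $a$ on $H$, and it fixes the character $\delta$.

Apply \eqref{eqint} to $H$ and to $H^*$, and recall that the coproduct of $H^*$ is reversed in $\CU$. We find that $\mu_{\CU}$ satisfies \eqref{eqint} in $\CU$, with $a^{1/2}\delta^{1/2}$ in place of $a^{1/2}$. Thus $z\mapsto\mu_{\CU}(a^{-1/2}\delta^{-1/2}z)$ is a right integral, and $a\delta$ is the distinguished group-like element of $\CU$.

A Drinfeld double is unimodular. In a unimodular ribbon Hopf algebra, the distinguished group-like element is $\kappa^2$ \cite{kr1}. Hence $\kappa=a^{1/2}\delta^{1/2}$. Equation \eqref{eqtrace} for $\CU$, whose modular character is trivial, shows that $\mu_{\CU}$ is a trace. \eop

\section{The formulae from Heegaard diagrams}

\subsection{On Heegaard diagrams}

Let $\CD=(\Sigma,(\alpha_i),(\beta_j),w)$ be a genus $g$ Heegaard diagram of $M$, with a point $w$ outside the curves. We orient $\Sigma$ as the boundary of the handlebody in which the $\beta_j$ bound disks. This is opposite to the choice of \cite{les}. Each curve is oriented, and it has a base point away from the set $\CC$ of crossings.

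A crossing $c$ belongs to $\alpha_{i(c)}\cap\beta_{j(c)}$. Its sign $\sigma(c)$ is $1$ if $\alpha_{i(c)}$ goes from the left of $\beta_{j(c)}$ to its right, and it is $-1$ otherwise. We write $c<_\alpha d$ if $c$ and $d$ lie on the same $\alpha$--curve and $c$ comes first, starting from the base point. The relation $<_\beta$ is defined similarly. Set
$$N_{ij}=\sum_{c\in\alpha_i\cap\beta_j}\sigma(c),\qquad [\CJ_{ji}]=[N_{ij}]^{-1}.$$
Since $|\det N|=|H_1(M)|$, every curve contains a crossing.

The crossings cut the curves into \emph{$\alpha$--edges} and \emph{$\beta$--edges}. The components of the complement of the curves are the \emph{faces}. The \emph{Euler measure} $\eu(f)$ of a face $f$ is its Euler characteristic minus a quarter of its number of corners. The sum of the Euler measures is $2-2g$.

Each base point has two sides. Let $n_\alpha(f)$, resp. $n_\beta(f)$, be the number of sides in $f$ of base points of $\alpha$--curves, resp. of $\beta$--curves.

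\subsection{Weights and rotation numbers}

Let $s$ be a rational function on the oriented edges, which changes sign with the orientation. Let $\partial_\alpha s(f)$ be the sum of $s$ over the $\alpha$--edges of the boundary of $f$, oriented so that $f$ is on their left. Define $\partial_\beta s(f)$ similarly. Brackets around a condition denote its indicator.

\begin{definition}
The function $s$ is a \emph{system of weights} if, for every face $f$,
\begin{equation}\label{eqface}
\partial_\beta s(f)=[w\in f]-\frac{\eu(f)+n_\alpha(f)}2,\qquad
\partial_\alpha s(f)=[w\in f]-\frac{\eu(f)+n_\beta(f)}2 .
\end{equation}
Then $s_\alpha(c)$ and $s_\beta(c)$ denote the weights of the two edges that leave $c$.
\end{definition}

The \emph{left push-off} of $\beta_j$ is the function that counts, for each $\alpha$--edge, its ends on the left side of $\beta_j$. An end counts positively if the edge is oriented towards $\beta_j$, and negatively otherwise. Right push-offs, and push-offs of the $\alpha_i$, are defined similarly.

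\begin{lemma}\label{lemweights}
Systems of weights exist. Any two of them differ by a rational combination of push-offs.
\end{lemma}
\bp The surface obtained by cutting $\Sigma$ along the $\beta_j$ is connected and planar, and the $\alpha$--edges cut it into the faces. So the dual graph of the $\alpha$--edges is connected. The right-hand sides of the equations for $\partial_\alpha s$ add up to $1-(2-2g+2g)/2=0$. Hence these equations have a solution.

The difference of two solutions is a cycle of the dual graph, which comes from a homology class of the planar surface. The homology of this surface is generated by its boundary curves, and they give the push-offs. The $\beta$--edges are treated in the same way. \eop

The weights are rotation numbers. Cut $\Sigma\setminus\{w\}$ along the $\alpha_i$ and draw it in the plane, with $w$ at infinity. Make the $\beta$--edges meet the boundary at right angles, and let each boundary circle make its whole turn within the edge of its base point. Give each $\beta$--edge the weight $-\rho/2$, where $\rho$ is its counterclockwise rotation, measured in turns. The first equation in \eqref{eqface} is then the Gauss--Bonnet formula. Up to the treatment of base points, these numbers $\rho$ are the degrees $d_e$ of \cite{les}. The other planar picture gives weights for the $\alpha$--edges.

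\subsection{The state sum $K(\CD)$}

Fix a system of weights. At each crossing $c$, put a copy $\sum y_c\otimes\xi_c$ of $E$ if $\sigma(c)=1$, and of $(\tS\otimes1)E$ if $\sigma(c)=-1$. Define
\begin{equation}\label{eqK}
K(\CD)=\sum\;\prod_{j=1}^g\mu\Bigl(\prod_{c\in\beta_j}y_c\,a^{s_\beta(c)}\Bigr)\;\prod_{i=1}^g\mu^*\Bigl(\prod_{c\in\alpha_i}\xi_c\,\delta^{s_\alpha(c)}\Bigr)\in R .
\end{equation}
The inner products are taken from left to right along the curves, starting from the base points. We call them the \emph{words} of the curves.

\begin{example}
The genus one diagram of $\mathbb{RP}^3$ has two positive crossings and two square faces. Give the weight $1/2$ to the $\alpha$--edge and to the $\beta$--edge that have the face of $w$ on their left. Give the weight $0$ to the other two edges, and put the base points on them. If $E=\sum_k x_k\otimes\xi^k$, then
$$K(\CD)=\sum_{k,l}\mu\bigl(x_l\,a^{1/2}x_k\bigr)\,\mu^*\bigl(\xi^k\delta^{1/2}\xi^l\bigr),$$
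which reduces to $2^m$ modulo $\fm$.
\end{example}

\subsection{Diagram formulae}

\begin{definition}\label{defformula}
A \emph{monomial} $P(c_1,\dots,c_k)$ is a product of factors of the following kinds, where $1\leq u,v\leq k$:
$$\sigma(c_u),\quad s_\alpha(c_u),\quad s_\beta(c_u),\quad \CJ_{j(c_u)i(c_v)},\quad [c_u=c_v],\quad [c_u<_\alpha c_v],\quad[c_u<_\beta c_v].$$
A \emph{diagram formula} with coefficients in a vector space is a finite linear combination, with coefficients in this space, of sums
$$\sum_{(c_1,\dots,c_k)\in\CC^k}P(c_1,\dots,c_k).$$
\end{definition}

A diagram formula is a finite object, which can be evaluated on any weighted diagram of any genus. The main term $\ell_2(\CD)$ of Lescop's formula is an example \cite{les}. Products of diagram formulae are diagram formulae.

Sums over curves are also allowed. Indeed,
\begin{equation}\label{eqcurves}
\sum_{c\in\beta_j}\sigma(c)\CJ_{j(c)i(c)}=1=\sum_{c\in\alpha_i}\sigma(c)\CJ_{j(c)i(c)},
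\end{equation}
and the condition for two crossings to lie on the same curve is a sum of three of the above indicators.

\subsection{Statement of the main theorems}

\begin{theorem}\label{thmK}
Let $\CD$ be any weighted Heegaard diagram of a $\QQ$--sphere $M$. There is a rational number $\varrho$ such that
$$K(\CD)=|H_1(M)|^m\;W\bigl(\exp(\varrho\,\theta)\,Z(M)\bigr).$$
\end{theorem}

\begin{theorem}\label{thmmain}
For each $n\geq2$, there is a diagram formula $F_n$ with coefficients in $\CAv_n$ such that
$$\av\bigl(z_n(M)\bigr)=F_n(\CD)$$
for every $\QQ$--sphere $M$, every Heegaard diagram $\CD$ of $M$, and every system of weights. The formula $F_n$ is computed from the associator $\Phi$ by a finite procedure.
\end{theorem}

\begin{corollary}\label{cormain}
\begin{enumerate}
\item For every simple Lie group $G$ and every $n\geq2$, the coefficient of degree $n$ of $\log\tau^G$, expanded in the logarithm of the quantum parameter, is given by a diagram formula.
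\item For $2\leq n\leq11$, the invariant $z_n$ is given by a diagram formula with coefficients in $\CA_n$.
\end{enumerate}
\end{corollary}
\bp According to Kuriya, Le and Ohtsuki \cite{klo}, the coefficient in the first assertion is $W_{\fg}(z_n(M))$, for the appropriate metric on the Lie algebra $\fg$ of $G$. The weight system $W_{\fg}$ factors through $\av$.

For the second assertion, it suffices to show that $\av$ is injective on the span of the connected graphs of degree $n\leq11$. Let $x$ be a combination of such graphs with $\av(x)=0$. Cut one edge in each graph, to get a combination $y$ of connected two-leg diagrams of degree $n+1$. For a simple $\fg$, the weight of $y$ is the Casimir element multiplied by $W_{\fg}(x)/\dim\fg$, so it vanishes. Kneissler \cite{kn} proved that the weight systems of the series $\mathfrak{gl}$ and $\mathfrak{so}$ detect all primitive diagrams of degree at most $12$. Hence $y=0$, and $x=0$. \eop

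Theorem~\ref{thmK} is proved in three steps. Section~\ref{secinv} shows that $K(\CD)$ depends only on $M$, up to a power of $q$. Section~\ref{secsurg} computes it for diagrams that come from surgery. Subsection~\ref{subber} compares the result with \eqref{eqaarhus}. Theorem~\ref{thmmain} is deduced in Subsection~\ref{subexp}.

\section{Invariance of the state sum}\label{secinv}

\subsection{Changing the auxiliary choices}

Exchange the two families of curves, reverse the orientation of $\Sigma$, replace $H$ by $H^*$, and replace $s$ by $-s$. This preserves the signs of the crossings, the equations \eqref{eqface} and the sum \eqref{eqK}. It is therefore enough to treat the $\beta$--curves in each statement below.

According to \eqref{eqtrace}, moving a power of $a$ from the end of a word to its beginning multiplies $K(\CD)$ by a power of $q$. So the weight of an edge with a base point may be split arbitrarily between the two sides of this point.

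We also use the following rule. Orient the two $\alpha$--edges at a crossing $c$ from the left of $\beta_{j(c)}$ to its right.
\begin{itemize}
\item[$(*)$] Adding $t$ to the weight of the left edge amounts to replacing $y_c$ by $y_c\rh\delta^t$. Adding $t$ to the weight of the right edge amounts to replacing $y_c$ by $\delta^t\lh y_c$.
\end{itemize}
For a positive crossing, this is the definition of the product of $H^*$. For a negative crossing, it follows from $\tS(x\rh\delta^t)=\delta^{-t}\lh\tS(x)$.

\begin{lemma}\label{lemchoices}
Up to a rational power of $q$, the sum $K(\CD)$ does not depend on the weights, on the orientations of the curves, or on their base points.
\end{lemma}
\bp The map $x\mapsto x\rh\delta^t$ is an algebra automorphism, and it multiplies each power of $a$ by a power of $q$. By $(*)$, adding $t$ times the left push-off of $\beta_j$ replaces its word $Y$ by $Y\rh\delta^t$, up to a power of $q$. By \eqref{eqint}, $\mu(Y\rh\delta^t)=q^{t/2}\mu(Y)$. Right push-offs are similar. With Lemma~\ref{lemweights}, this settles the weights.

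Reversing $\beta_j$ preserves the equations \eqref{eqface} and replaces $Y$ by $\tS(Y)$. It leaves $K(\CD)$ unchanged, up to the position of the weight at the base point, since $\mu\circ\tS=\mu$.

Move the base point of $\beta_j$ backwards across its last crossing $c$. By \eqref{eqtrace} and $(*)$, this move is compensated by adding $1/2$ to the two $\alpha$--edges at $c$, oriented from left to right. Then $\partial_\alpha s$ increases by $1/2$ on the two faces that lose a side of the base point. It decreases by $1/2$ on the two faces that gain one. So the new weights satisfy \eqref{eqface}. \eop

\subsection{Heegaard moves}

\begin{proposition}\label{propinv}
If $\CD$ and $\CD'$ are two Heegaard diagrams of $M$, then $K(\CD)\doteq K(\CD')$.
\end{proposition}
\bp The two pointed diagrams are related by isotopies and handle slides that avoid $w$, by stabilizations, and by diffeomorphisms \cite[Proposition 7.1]{os}. We examine the first three moves. Some of the faces named below may coincide, in which case their contributions add up.

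\smallskip\noindent\emph{Isotopies.} It suffices to remove a bigon that does not contain $w$. Move the base points away from it. Orient the two curves so that both run from a vertex $c$ to the other vertex $d$, with the bigon on the left of its $\alpha$--edge. Then $\sigma(c)=1$ and $\sigma(d)=-1$.

The bigon has Euler measure $1/2$. So \eqref{eqface} forces the weights $-1/4$ on its $\alpha$--edge and $1/4$ on its $\beta$--edge. According to \eqref{eqbigon}, the two crossings and these two edges together contribute $a^{1/4}\otimes\delta^{-1/4}$. Thus $K(\CD)$ equals the sum \eqref{eqK} for the diagram without the bigon, where each merged edge carries the sum of the merged weights.

These weights satisfy \eqref{eqface}. Each of the two faces across an edge of the bigon gains $1/2$ in Euler measure, while its $\partial_\alpha s$ and $\partial_\beta s$ decrease by $1/4$. The two faces across the vertices merge. Their total Euler measure decreases by $1/2$, while their total $\partial_\alpha s$ and $\partial_\beta s$ increase by $1/4$.

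\smallskip\noindent\emph{Handle slides.} Slide $\beta_1$ over $\beta_2$. After an isotopy, the band lies in a single face $f$. Orient the two curves so that $f$ is on their left at the ends of the band, and put their base points there. Let $X$ and $Y$ be their words.

The new curve $\beta_1'$ follows $\beta_1$, one side of the band, a parallel copy of $\beta_2$ on its left, and the other side of the band. Put its base point at the end of this route. Choose weights as follows.
\begin{itemize}
\item The old edges keep their weights, and each edge of the copy gets the weight of the parallel edge of $\beta_2$.
\item The short $\alpha$--edges between the copy and $\beta_2$ get the weight $0$.
\item Weights $t$ and $t'$ are added along the two sides of the band, with $t+t'=-1/2$.
\end{itemize}
The coproduct is multiplicative, it is dual to the product of $H^*$, and $\tS$ reverses it. Hence the copy and $\beta_2$ carry $Y_{(1)}$ and $Y_{(2)}$, respectively. By \eqref{eqint}, the two curves contribute
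$$\mu\bigl(Xa^tY_{(1)}a^{t'}\bigr)\,\mu\bigl(Y_{(2)}\bigr)=\mu\bigl(Xa^{t+t'+1/2}\bigr)\mu(Y)=\mu(X)\mu(Y).$$

It remains to check \eqref{eqface}. The equations hold for the thin rectangles between $\beta_2$ and its copy. The face on the right of $\beta_1$ absorbs the interior of the band and the rectangle at the base point of $\beta_2$. For this face, $\eu$ decreases by $1$, $n_\beta$ increases by $1$, $\partial_\beta s$ increases by $-t-t'=1/2$, and $\partial_\alpha s$ does not change. Removing the band from $f$ produces the opposite changes.

So all the equations hold, unless the band cuts a face into two. In that case, we only know the sums of the equations of the two pieces. Varying $t$, with $t+t'$ fixed, transfers any amount of $\partial_\beta s$ from one piece to the other. Adding a multiple of the left push-off of $\beta_2$ to $s$ before the slide does the same for $\partial_\alpha s$, because this push-off crosses the band once. Thus the equations can be satisfied in all cases.

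\smallskip\noindent\emph{Stabilizations.} In the face where the stabilization takes place, $\eu$ decreases by $2$, while $n_\alpha$ and $n_\beta$ increase by $2$. So \eqref{eqface} holds with the weight $0$ on the two new edges. The sum is multiplied by $(\mu\otimes\mu^*)(E)=1$. \eop

The genus one diagram of $S^3$ with one crossing has $K\doteq1$.

\section{Computation of the state sum from a surgery presentation}\label{secsurg}

\subsection{Traces and framed links}\label{subtraces}

We recall the universal link invariant of $\CU$. Take a diagram of an oriented link $L$ with the blackboard framing, where the two strands at each crossing are almost parallel and point in the same direction. Put $E$ at each positive crossing and $E^{-1}=(S\otimes1)E$ at each negative crossing, with the first factor on the lower strand. Put $\kappa^{-\rho}$ on each arc between consecutive crossings, where $\rho$ is its counterclockwise rotation in turns. Then multiply from left to right along each component.

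Given a trace on $\CU$ for each component, we obtain an isotopy invariant of $L$. We denote it by $\langle L;T\rangle$ when all the components carry the same trace $T$. All the traces that we use are invariant under reversal of a component, so that the reading conventions of the literature agree on them.

Say that a trace $T$ is \emph{sliding} if this invariant does not change when a component with an arbitrary trace slides over a component with the trace $T$. We use two known facts.
\begin{itemize}
\item[(a)] The trace $\mu_{\CU}$ is sliding. By Lemma~\ref{lemkappa}, this is the theorem of Hennings \cite{hen,kr2}.
\item[(b)] The invariant is obtained by applying the traces to $W_{\fd}(Z(L))$. Indeed, $W_{\fd}(Z(L))$ is the universal invariant of the quasi-Hopf algebra $U(\fd)$, and twisting does not change this invariant modulo commutators \cite{lm,ohbook}.
\end{itemize}

\subsection{Links with one bridge on each component}

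By a theorem of Lickorish \cite{lic}, $M$ is obtained by surgery on the closure $L$ of a framed pure braid, with $g$ strands. Such a link has $g$ bridges and $g$ components. So it has a diagram in which the $i$--th component consists of one upper arc $o_i$ and one lower arc $u_i$, where the $o_i$ are disjoint and the $u_i$ are disjoint.

We may assume that $u_i$ is a vertical segment, oriented upwards from $P_i$ to $Q_i$. We may also assume that the diagram is smooth at these points, and that the upper arcs are horizontal at the crossings. Winding $o_i$ around $Q_i$ changes the writhe, so that the framing can be taken to be the blackboard framing.

This gives a Heegaard diagram $\CD_L$ of $M$. Let $B$ be the ball below the sphere of projection. Push the $u_i$ into $B$, and remove their neighbourhoods. The result is a handlebody, whose boundary $\Sigma$ is the sphere with a tube from $Q_i$ to $P_i$ for each $i$. Its meridian $\beta_i$ is $u_i$ closed along the top of the tube.

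The complementary handlebody has the components of $L$ as the cores of its handles. After surgery, it is again a handlebody. Its meridian $\alpha_i$ is the blackboard parallel of the $i$--th component, that is $o_i$ closed along the bottom of the tube. The crossings of $\CD_L$ are those of $L$, with the same signs. Put the base points on the tubes, and put $w$ at infinity.

\begin{proposition}\label{propsurg}
We have $K(\CD_L)\doteq\langle L;\mu_{\CU}\rangle$.
\end{proposition}
\bp \emph{The crossings.} To apply the rule of Subsection~\ref{subtraces} at a right-angled crossing, turn each strand by an eighth of a turn just before the crossing, and turn it back just after. This conjugates the two factors by opposite powers $\kappa^{\pm1/8}$. Since $E$ commutes with $\kappa^t\otimes\kappa^t$, the crossing now carries
$$(\tau^{1/4}\otimes1)E\quad\mbox{if it is positive,}\qquad(\tau^{-1/4}S\otimes1)E=(\tau^{1/4}\tS\otimes1)E\quad\mbox{if it is negative.}$$
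The automorphism $\tau^{1/4}$ fixes $a$, and it multiplies $\mu$ by a power of $q$. So it can be dropped from the words below.

\smallskip\noindent\emph{The arcs.} Call the crossings and the points $P_i$, $Q_i$ the \emph{vertices}. For a vertex $v$ on $o_i$, let $h(v)$ be the opposite of the rotation of $o_i$ from $Q_i$ to $v$. The lower arcs carry no power of $\kappa$. A piece of upper arc from $v$ to $v'$ carries
$$\kappa^{h(v')-h(v)}=a^{(h(v')-h(v))/2}\,\delta^{(h(v')-h(v))/2}.$$
Move the powers of $a$ to the end of the word of $o_i$, and then, by cyclicity, to the beginning of the word of $u_i$. This conjugates $\xi_c$ by $a^{h(c)/2}$. Since $E$ commutes with $a^t\otimes a^t$, we may instead conjugate $y_c$ by $a^{-h(c)/2}$.

Now the word of $u_i$ lies in $H$, and the word of $o_i$ lies in $H^*$. So $\mu_{\CU}$ evaluates them separately, by $\mu$ and $\mu^*$. Up to a power of $q$, we obtain the sum \eqref{eqK}, where a piece of arc from $v$ to $v'$ has the weight
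$$s=\tfrac12\bigl(h(v')-h(v)\bigr)\ \mbox{ on an upper arc,}\qquad s=\tfrac12\bigl(h(v)-h(v')\bigr)\ \mbox{ on a lower arc.}$$
An edge that runs along a tube has the sum of the weights of its two pieces.

\smallskip\noindent\emph{The equations.} Let $\bar f$ be a region of the link diagram on the sphere. The variations of $h$ around $\partial\bar f$ add up to zero, so $\partial_\beta s(\bar f)=\partial_\alpha s(\bar f)$. The lower arcs are straight. Therefore $-2\partial_\alpha s(\bar f)$ is the total rotation of the sides of $\bar f$, which is $\eu(\bar f)-2[w\in\bar f]$ by the Gauss--Bonnet formula. Hence
$$\partial_\alpha s(\bar f)=\partial_\beta s(\bar f)=[w\in\bar f]-\eu(\bar f)/2 .$$
The curves $\alpha_i$ and $\beta_i$ cut the $i$--th tube into two strips. One joins the regions on the left of $L$ at $P_i$ and $Q_i$, and the other joins the regions on the right. A face of $\CD_L$ is a union of regions and strips. Each strip lowers $\eu$ by $1$, and it contributes $1$ to both $n_\alpha$ and $n_\beta$. Summing the last equality over the regions of a face gives \eqref{eqface}. \eop

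\section{Concluding the proofs of Theorems~\ref{thmK} and~\ref{thmmain}}

\subsection{Comparison with the Berezin integral}\label{subber}

Symmetrization identifies $U(\fd)$ with the exterior algebra on $2m$ generators over $R$. Let $\operatorname{Ber}\colon U(\fd)\to R$ be the coefficient of the top exterior power. We normalize it so that the exponential of half a strut has integral $1$.

This form is invariant under the adjoint action, because $\fd$ preserves its metric. Hence it is a trace. Symmetrization is an isomorphism of coalgebras. So, for the untwisted coproduct,
\begin{equation}\label{eqber}
z_{(1)}\operatorname{Ber}(z_{(2)})=\operatorname{Ber}(z)1=\operatorname{Ber}(z_{(1)})z_{(2)} .
\end{equation}
The weight of $\nu$ is a central unit of $U(\fd)$, which we also denote by $\nu$. Define the trace $\mu'(z)=\operatorname{Ber}(\nu z)$ on the algebra $\CU=U(\fd)$.

\begin{lemma}\label{lember}
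The trace $\mu'$ is sliding. If $L$ has an invertible linking matrix $l$, then
$$\langle L;\mu'\rangle=(\det l)^m\,W\bigl(Z_0(L)\bigr).$$
\end{lemma}
\bp Under a slide over a component $L_2$, the series $\check Z(L)$ changes as follows \cite{lmo,aa2}. The untwisted coproduct is applied to $L_2$, and one of the two copies is joined to the sliding component. By Fact (b) and \eqref{eqber}, this copy disappears when $\operatorname{Ber}$ is applied to the other one. This proves the first assertion.

By Fact (b) again, $\langle L;\mu'\rangle$ is the Berezin integral of $W_{\fd}(\check Z(L))$. The integrand is the exponential of the quadratic form $l/2$, multiplied by the weight of the diagrams without struts. Wick's formula for $2m$ odd variables per component gives the factor $(\det l)^m$, and it contracts the legs of these diagrams with $-l^{-1}$. The contraction is $W(Z_0(L))$. \eop

\begin{lemma}\label{lemunique}
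There is an element $\gamma\in R$ such that $\langle L;\mu_{\CU}\rangle=\gamma^g\langle L;\mu'\rangle$ for every framed link $L$ with $g$ components.
\end{lemma}
\bp Let $L_1$ be a component with the trace $\mu_{\CU}$. Add a distant $0$--framed Hopf link $A\cup B$, with the trace $\mu'$ on both components. This multiplies the invariant by $\langle A\cup B;\mu'\rangle$, which is a unit by Lemma~\ref{lember}.

Both traces are sliding, so we may perform the following three slides. Slide $A$ over $L_1$, so that $A$ becomes a parallel of $L_1$ with $B$ as a meridian. Slide $L_1$ back over $A$, so that $L_1$ becomes a $0$--framed meridian of $B$. Slide $A$ over this meridian to unlink it from $B$.

We recover the original link, with $\mu'$ in place of $\mu_{\CU}$ on the chosen component, together with a distant Hopf link that carries $\mu_{\CU}$ and $\mu'$. Let $\gamma$ be the value of the latter Hopf link divided by $\langle A\cup B;\mu'\rangle$, and repeat the argument for each component. \eop

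\noindent{\sc Proof of Theorem~\ref{thmK}: }
Let $L$ be a surgery presentation of $M$ as in Section~\ref{secsurg}. Propositions~\ref{propinv} and~\ref{propsurg}, with Lemmas~\ref{lember} and~\ref{lemunique}, give
$$K(\CD)\doteq\gamma^g\,|H_1(M)|^m\,W\bigl(Z_0(L)\bigr).$$
Apply this to the two presentations of $S^3$ by the $(\pm1)$--framed unknots. Since $K\doteq1$ for $S^3$, we get
\begin{equation}\label{eqgamma}
\gamma\,W(U_+)\doteq1\doteq\gamma\,W(U_-).
\end{equation}
As $g=\sigma_++\sigma_-$, Equation \eqref{eqaarhus} now yields
$$K(\CD)\doteq|H_1(M)|^m\,W\bigl(Z(M)\bigr).$$

It remains to identify $q$. By \eqref{eqbl} and \eqref{eqgamma}, $\exp(-W(\theta)/8)=q^{t}$ for some rational $t$. Since $\av(\theta)\neq0$, Lemma~\ref{leminj} shows that $W(\theta)\neq0$. So $t\neq0$, and $\log q$ is a rational multiple of $W(\theta)$. \eop

\subsection{Expansion of the state sum}\label{subexp}

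\begin{proposition}\label{propexp}
For each even $m\geq4$, there is a diagram formula with coefficients in $R$ whose value on every weighted Heegaard diagram $\CD$ of a $\QQ$--sphere is $(\det N)^{-m}K(\CD)$.
\end{proposition}
\bp Identify the $R$--module $H$ with the exterior algebra on odd coordinates $v=(v_1,\dots,v_m)$, by an isomorphism that is the identity modulo $\fm$. Use the dual identification for $H^*$, with coordinates $\xi$. Then $E=\exp(r(v,\xi))$.

Every linear form on an exterior algebra is a Berezin integral against a polynomial. After rescaling $\mu$ and $\mu^*$ by inverse constants, we may write
$$\mu(x)=\int\varphi(v)\,x(v)\,dv,\qquad\mu^*(\eta)=\int\varphi^*(\xi)\,\eta(\xi)\,d\xi,$$
where $\varphi$ and $\varphi^*$ are congruent to $1$ modulo $\fm$. Likewise, every bilinear map on an exterior algebra is a bidifferential operator with polynomial coefficients, followed by the exterior product.

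\smallskip\noindent\emph{The integral.} The word of a $\beta$--curve is built one crossing at a time. At the crossing $c$, the partial word $X$ and the first factor $x$ of $E$ are sent to $Xxa^{s_\beta(c)}$ if $\sigma(c)=1$, and to $X\tS(x)a^{s_\beta(c)}$ otherwise. This bilinear map depends polynomially on $\sigma(c)$ and $s_\beta(c)$. Modulo $\fm$, it is the exterior product of $X(v)$ and $x(\sigma(c)v)$.

Give each crossing its own variables $(v_c,\xi_c)$, and postpone all the exterior products. The step at $c$ is then performed by an operator $T_c\equiv1$ modulo $\fm$, which is one fixed polynomial in
$$\sigma(c),\qquad s_\beta(c),\qquad v_c,\qquad\partial_{v_c},\qquad\sum_{d}\,[d<_\beta c]\,\partial_{v_d}.$$
The $\alpha$--curves similarly give operators $T'_c$ in the variables $\xi$. Therefore
$$K(\CD)=\int\prod_j\varphi(v_j)\,dv_j\prod_i\varphi^*(\xi_i)\,d\xi_i\;\Bigl(\prod_cT_c\prod_cT'_c\,\exp\sum_c\sigma(c)\,r(v_c,\xi_c)\Bigr)\Big|_{v_c=v_{j(c)},\ \xi_c=\xi_{i(c)}},$$
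where $v_j$ and $\xi_i$ now denote one set of variables for each curve. The $T_c$ are applied in the order $<_\beta$, and the $T'_c$ in the order $<_\alpha$. Operators attached to different curves commute.

\smallskip\noindent\emph{The expansion.} Write each of $T_c$, $T'_c$, $\varphi(v_j)$ and $\varphi^*(\xi_i)$ as $1$ plus a term with coefficients in $\fm$, and expand. A term of degree $k$ in $R$ selects at most $k$ nontrivial factors. Since $R$ is finite-dimensional, $k$ is bounded independently of $\CD$.

The choice of the selected factors is a sum over a bounded number of crossings and curves. By \eqref{eqcurves}, the sums over curves are sums over crossings. The indicators of Definition~\ref{defformula} express that the selected factors are distinct, and they determine the order in which the operators are applied. Each occurrence of $\sum_d[d<_\beta c]\partial_{v_d}$, or of its analogue for $\alpha$, adds one summation variable and one indicator.

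A derivative acts either on a variable introduced by a previous operator, which produces an indicator $[c=d]$, or on the exponential, which produces a sign and a variable. After the restriction to $v_c=v_{j(c)}$ and $\xi_c=\xi_{i(c)}$, each term is thus a monomial of Definition~\ref{defformula}, multiplied by a product of boundedly many coordinates of the $v_{j(c_u)}$ and the $\xi_{i(c_v)}$, and by
$$\exp\sum_{i,j}N_{ij}\,r(v_j,\xi_i).$$
By Wick's formula, the integral of such a term is $(\det N)^m$ times a signed sum of products of entries $\CJ_{j(c_u)i(c_v)}$. The resulting finite list of monomials and coefficients does not depend on $\CD$. \eop

\noindent{\sc Proof of Theorem~\ref{thmmain}: }
Let $n\geq2$, and choose an even $m\geq3n$. By Theorem~\ref{thmK},
$$\log\bigl((\det N)^{-m}K(\CD)\bigr)=\varrho\,W(\theta)+\sum_{k\geq1}W\bigl(z_k(M)\bigr).$$
The argument of the logarithm is unipotent. So the left-hand side is a polynomial in the formula of Proposition~\ref{propexp}, and it is again a diagram formula.

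The component of the right-hand side in $R_{2n}$ is $W_{\fb}(\av(z_n(M)))$, since $W(\theta)$ lies in $R_2$. By Lemma~\ref{leminj}, the map $W_{\fb}\colon\CAv_n\to R_{2n}$ has a linear left inverse. Applying it to the degree $2n$ coefficients of the diagram formula gives $F_n$.

The Hopf algebra $H$ is given by finite formulae in $\Phi$. Its integrals, the operators $T_c$ and $T'_c$, and the left inverse are obtained by finite-dimensional linear algebra over $\QQ$. So $F_n$ is computed by a finite procedure. \eop

\section*{Index of notations}
\begin{tabular}{ll@{\qquad}ll}
$\CA_n$, $\CAv_n$, $\av$, $\theta$ & 2.1 & $\sigma$, $N$, $\CJ$, $\eu$, $n_\alpha$, $n_\beta$ & 3.1\\
$Z$, $Z_0$, $\check Z$, $U_\pm$ & 2.2 & $s$, $s_\alpha$, $s_\beta$, $\partial_\alpha$, $\partial_\beta$ & 3.2\\
$R$, $W$, $H$, $\CU$, $E$ & 2.3 & $K(\CD)$ & 3.3\\
$a$, $\delta$, $q$, $\doteq$, $\tau$, $\tS$ & 2.4 & $\langle L;T\rangle$, $\CD_L$ & 5.1, 5.2\\
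$\mu$, $\mu^*$, $\mu_{\CU}$, $\kappa$ & 2.4 & $\operatorname{Ber}$, $\mu'$ & 6.1
\end{tabular}

\end{document}
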